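\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}

\begin{document}

\baselineskip=17pt

\title[Equations with Euler polynomials]{A short proof of the finiteness theorem for equations with Euler polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kreso and Rakaczki found all functional decompositions of the Euler polynomials $E_k(x)$ and showed that, for $k\geq 7$ and $\deg g\geq 2$, the equation
$$-1^k+2^k-\cdots+(-1)^x x^k=g(y)$$
can have infinitely many integer solutions only if $g$ belongs to an explicit list. We give short proofs of both theorems. We keep the general criterion of Bilu and Tichy, but no longer need the theorems of Rakaczki and Brillhart on zeros of Euler polynomials, nor any separate computation for small $k$.
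\end{abstract}

\maketitle

\section{Introduction}

A \emph{decomposition} of $F\in\C[x]$ is an identity $F=g\circ h$ with $g,h\in\C[x]$. We call it \emph{nontrivial} when both factors have degree greater than $1$, and we regard it as \emph{equivalent} to $F=(g\circ\ell^{-1})\circ(\ell\circ h)$ for every linear $\ell$. The study of decompositions goes back to Ritt \cite{R22}.

Bilu and Tichy \cite{BT00} showed that the decompositions of $F$ and $G$ govern the finiteness of the set of integer solutions of $F(x)=G(y)$. Their criterion was applied to the sums $1^k+\cdots+x^k$ in \cite{BBKPT02} and \cite{R04}. Kreso and Rakaczki \cite{KR13} then treated the equation
\begin{equation}\label{EQ}
-1^k+2^k-\cdots+(-1)^x x^k=g(y)
\end{equation}
in integers $x\geq 1$ and $y$. Its left side equals $\frac12\bigl(E_k(0)+(-1)^xE_k(x+1)\bigr)$, where the Euler polynomials are given by
\begin{equation}\label{GF}
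\sum_{k=0}^{\infty}E_k(x)\frac{t^k}{k!}=\frac{2\exp(xt)}{\exp(t)+1}.
\end{equation}
Our aim is to prove the two theorems of \cite{KR13} more simply. To state them, write $e_j=2^jE_j(1/2)$ for the Euler numbers and put
$$\widetilde E_s(x)=\sum_{j=0}^{s}\binom{2s}{2j}\frac{e_{2j}}{4^j}\,x^{s-j}.$$

\begin{theorem}[Kreso and Rakaczki]\label{EP}
For odd $k$, the polynomial $E_k$ has no nontrivial decomposition. For $k=2s$, any nontrivial decomposition of $E_k$ over $\C$ is equivalent to
\begin{equation}\label{DEC}
E_k(x)=\widetilde E_s\bigl((x-\tfrac12)^2\bigr).
\end{equation}
Consequently, no $\widetilde E_s$ has a nontrivial decomposition.
\end{theorem}

\begin{theorem}[Kreso and Rakaczki]\label{THM}
Suppose that $k\geq 7$, that $g\in\Q[x]$ has degree at least $2$, and that \eqref{EQ} has infinitely many integer solutions. Then, with $f(x)=\frac12(E_k(0)\pm x)$ for a suitable sign, either
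\begin{itemize}
\item[i)] $g(x)=f\bigl(E_k(p(x))\bigr)$,
\end{itemize}
or $k=2s$ is even and one of the following holds:
\begin{itemize}
\item[ii)] $g(x)=f\bigl(\widetilde E_s(p(x)^2)\bigr)$,
\item[iii)] $g(x)=f\bigl(\widetilde E_s(\delta(x)p(x)^2)\bigr)$,
\item[iv)] $g(x)=f\bigl(\widetilde E_s(\gamma\delta(x)^t)\bigr)$,
\item[v)] $g(x)=f\bigl(\widetilde E_s((a\delta(x)^2+b)p(x)^2)\bigr)$.
\end{itemize}
Here $p,\delta\in\Q[x]$, $\deg\delta=1$, the numbers $a,b,\gamma$ are nonzero rationals, and $t\geq 3$ is odd.
\end{theorem}

Case iv) is contained in case iii); we list it to match \cite{KR13}. Like the original proof, ours is ineffective.

The proofs of both theorems in \cite{KR13} depend on a separate paper of Rakaczki \cite{R11}, which shows that $E_k-v$ has at least three simple zeros for all $k\geq7$ and $v\in\C$. The second proof also uses Brillhart's work \cite{B69} on multiple zeros of $E_k$. Bazs\'o extended the two theorems to arithmetic progressions \cite{Ba13,Ba15}, and his effective results \cite{Ba24} again rest on \cite{R11} and \cite{B69}. In the present paper, everything we need about $E_k$ is derived from \eqref{GF}. The only theorems we quote are the criterion of Bilu and Tichy and Siegel's theorem on hyperelliptic equations.

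There are three simplifications. First, Theorem \ref{EP} follows, for both parities at once, from the fact that a sum of squares of purely imaginary numbers cannot be positive. Second, we replace Rakaczki's theorem by a weaker statement with a short proof: one coefficient comparison for odd $k$, and congruences modulo $2$ and $4$ for even $k$. Third, we obtain the exceptional cases for even $k$ from a single equation $z^2=w(y)$, without a second pass through the list of Bilu and Tichy.

Several of the underlying ideas are older. The plan of the proof of Theorem \ref{THM} is that of \cite{KR13}. Restricting the inner factor of a decomposition by a difference equation is an idea of \cite{BBKPT02} and \cite{KR13}, and our proof of Theorem \ref{EP} streamlines a sign argument that \cite{KR13} applies in one of its three cases. The differential equation in Lemma \ref{ODD} is the classical one for Chebyshev polynomials. Congruences modulo powers of $2$ were used to control multiple zeros by Brillhart \cite{B69} and, for shifted Bernoulli polynomials, by Voorhoeve, Gy\H{o}ry and Tijdeman \cite{VGT79}. The statements of Lemmas \ref{ODD} and \ref{EVEN} follow from \cite{R11}; we have not been able to compare our proofs of them with the argument given there.

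\section{Decompositions of Euler polynomials}

We begin with the standard identities that will be used.

\begin{proposition}\label{PROP}
For all $n\geq 1$, the polynomial $E_n$ is monic of degree $n$, and
\begin{itemize}
\item[i)] $E_n(1-x)=(-1)^nE_n(x)$;
\item[ii)] $E_n(x+1)-E_n(x-1)=2x^n-2(x-1)^n$;
\item[iii)] $E_n(x+y)=\sum_{j}\binom nj E_j(x)y^{n-j}$, and so $E_n'=nE_{n-1}$;
\item[iv)] $E_n(x+\frac12)=\sum_j\binom n{2j}4^{-j}e_{2j}x^{n-2j}=x^n-\frac{n(n-1)}8x^{n-2}+\cdots$;
\item[v)] $x^nE_n(1/x)-1=-\frac n2x+\frac{n(n-1)(n-2)}{24}x^3+\cdots$ is an odd polynomial.
\end{itemize}
\end{proposition}

\begin{proof}
Comparing coefficients in \eqref{GF} gives i), iii) and $E_n(x+1)+E_n(x)=2x^n$, whence ii). At $x=\frac12$ the generating function is the even function $1/\cosh(t/2)=1-t^2/8+\cdots$. At $x=0$ it is $1-\tanh(t/2)=1-t/2+t^3/24-\cdots$. Expanding $E_n$ at these two points by iii), we get iv) and v).
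\end{proof}

\begin{proof}[Proof of Theorem \ref{EP}]
Put $P(x)=E_k(x+\frac12)$. By Proposition \ref{PROP} ii),
\begin{equation}\label{DIFF}
P(x+1)-P(x-1)=2(x+\tfrac12)^k-2(x-\tfrac12)^k.
\end{equation}
Every zero of this polynomial satisfies $|x+\frac12|=|x-\frac12|$, and so lies on the imaginary axis.

Let $P=g\circ h$ with $t=\deg g\geq2$ and $d=\deg h\geq 2$. Up to equivalence $h$ is monic, and then $\deg(P-h^t)\leq k-d$. By Proposition \ref{PROP} iv), $h$ has no term in $x^{d-1}$. If $d=2$, it follows that $h-x^2$ is constant, and we obtain \eqref{DEC} up to equivalence.

Suppose that $d\geq3$. Comparing the coefficients of $x^{k-2}$ in $P$ and $h^t$ gives $h(x)=x^d-\frac{d(k-1)}8x^{d-2}+\cdots$. Therefore
$$\frac{h(x+1)-h(x-1)}{2d}=x^{d-1}-cx^{d-3}+\cdots,$$
where
$$c=(d-2)\left(\frac{k-1}8-\frac{d-1}6\right).$$
The squares of the zeros of this polynomial add up to $2c$, which is positive because $k\geq 2d$. But the polynomial divides $g(h(x+1))-g(h(x-1))$, which is \eqref{DIFF}, so its zeros lie on the imaginary axis. This is a contradiction.

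Finally, a nontrivial decomposition of $\widetilde E_s$ would give one of $E_{2s}$ with $d\geq4$.
\end{proof}

\section{Application of the criterion of Bilu and Tichy}

We first state the two quoted theorems. Let $D_m(x,a)$ be the Dickson polynomial, characterized by $D_m(z+a/z,a)=z^m+(a/z)^m$. The \emph{standard pairs} over $\Q$ are the following pairs, taken in either order:
\begin{enumerate}
\item $\bigl(x^m,\ ax^rp(x)^m\bigr)$, with $0\leq r<m$, $\gcd(r,m)=1$, $r+\deg p>0$;
\item $\bigl(x^2,\ (ax^2+b)p(x)^2\bigr)$;
\item $\bigl(D_m(x,a^n),\ D_n(x,a^m)\bigr)$, with $\gcd(m,n)=1$;
\item $\bigl(a^{-m/2}D_m(x,a),\ -b^{-n/2}D_n(x,b)\bigr)$, with $\gcd(m,n)=2$;
\item $\bigl((ax^2-1)^3,\ 3x^4-4x^3\bigr)$.
\end{enumerate}
In this list $m,n$ are positive integers, and $a,b\in\Q$ and $p\in\Q[x]$ are nonzero. A set of rational solutions has a \emph{bounded denominator} if it lies in $\frac1N\Z\times\frac1N\Z$ for some integer $N\geq1$.

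\begin{theorem}[Bilu and Tichy \cite{BT00}]\label{BT}
Let $F,G\in\Q[x]$ be nonconstant, and suppose that $F(x)=G(y)$ has infinitely many integer solutions. Then
$$F=\varphi\circ f_1\circ\lambda,\qquad G=\varphi\circ g_1\circ\mu,$$
where $\varphi,\lambda,\mu\in\Q[x]$, $\deg\lambda=\deg\mu=1$, and $(f_1,g_1)$ is a standard pair for which $f_1(x)=g_1(y)$ has an infinite set of rational solutions with a bounded denominator.
\end{theorem}

\begin{theorem}[Siegel \cite{S26}]\label{SIEGEL}
If $Q\in\Q[x]$ is squarefree and $\deg Q\geq3$, then $Q(y)$ is the square of a rational number for only finitely many integers $y$.
\end{theorem}

We shall need just one feature of the standard pairs. Consider the following two properties of a polynomial $F\in\Q[x]$.
\begin{itemize}
\item[(A)] For some $v\in\C$ and some integer $m\geq2$, exactly one zero of $F-v$ has multiplicity not divisible by $m$.
\item[(B)] For some $v\in\Q$, exactly two zeros of $F-v$ have odd multiplicity.
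\end{itemize}
Both are preserved when $F$ is composed, on either side, with a linear polynomial over $\Q$. Note that $F-v$ has at most one simple zero under (A) and at most two under (B), and that (B) forces $\deg F$ to be even.

\begin{lemma}\label{PAIRS}
If $(f_1,g_1)$ is a standard pair with $\deg f_1=k\geq7$ and $\deg g_1\geq2$, then $f_1$ has property \textup{(A)} or \textup{(B)}.
\end{lemma}

\begin{proof}
For the first kind, (A) holds with $v=0$: take the modulus $k+1$ if $f_1=x^k$, and $\deg g_1$ otherwise. For the second kind, (B) holds with $v=0$. The fifth kind is excluded by $k\geq7$. For the other two kinds, $f_1$ is a rational multiple of $D_k(x,\alpha^2)$, where $\alpha^2\in\Q\setminus\{0\}$. We have
$$D_k(x,\alpha^2)-2\alpha^k=\prod_{\zeta^k=1}\bigl(x-\alpha(\zeta+\zeta^{-1})\bigr),$$
since both sides equal $z^{-k}(z^k-\alpha^k)^2$ at $x=z+\alpha^2/z$. The zeros with $\zeta=\pm1$ are simple and the others are double. This gives (A) for odd $k$, and (B) for even $k$, when $\alpha^k$ is rational.
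\end{proof}

We now show that $E_k$ has neither property when $k\geq7$. The identities
$$E_5(x)=(x-\tfrac12)(x^2-x-1)^2,\qquad E_6(x)-1=(x^2-x-1)^3$$
explain this bound on $k$.

\begin{lemma}\label{ODD}
If $k\geq7$ is odd and $v\in\C$, then $E_k-v$ has at least two simple zeros. Hence $E_k$ has neither property \textup{(A)} nor \textup{(B)}.
\end{lemma}

\begin{proof}
By Proposition \ref{PROP} v), we have $x^k(E_k(1/x)-v)=1+U(x)$, where
$$U(x)=-\frac k2x+\frac{k(k-1)(k-2)}{24}x^3+\cdots$$
is an odd polynomial, say of degree $n$. Suppose that $E_k-v$ has at most one simple zero. Then the same holds for $1+U(x)$ and for $1-U(x)=1+U(-x)$, so $1-U^2$ has at most two simple zeros.

A zero of $1-U^2$ of multiplicity $j\geq2$ is a zero of $(U')^2$ of multiplicity $2j-2\geq j$. Thus $1-U^2$ divides $S\,(U')^2$ for some nonzero polynomial $S$ of degree at most $2$. The quotient is constant by degrees, so we may scale $S$ to make it $1$. Then $S$ is even, and its constant and leading coefficients can be read off:
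$$1-U^2=\left(\frac4{k^2}-\frac{x^2}{n^2}\right)(U')^2.$$
The coefficients of $x^2$ give
$$\frac{k^2}4=\frac{(k-1)(k-2)}2+\frac{k^2}{4n^2}.$$
Hence $k^2>2(k-1)(k-2)$, which is false for $k\geq7$.
\end{proof}

For even $k$ we work in the ring $R$ of rational numbers with odd denominator. By Gauss's lemma, a monic factor in $\Q[x]$ of a monic polynomial in $R[x]$ lies in $R[x]$.

\begin{lemma}\label{CENTRE}
If $k\geq2$ is even, then $E_k\in R[x]$, and $E_k-E_k(\frac12)$ has at least $k-2$ simple zeros.
\end{lemma}

\begin{proof}
Proposition \ref{PROP} ii) and iii), with $n=k+1$, give
$$\sum_{j=0}^{k/2}\binom{k+1}{2j}E_{2j}(x)=x^{k+1}-(x-1)^{k+1}.$$
The coefficient of $E_k$ is the odd number $k+1$, so $E_k\in R[x]$ by induction from $E_0=1$. As each $E_{2j}$ is monic, it follows that $e_{2j}=2^{2j}E_{2j}(\frac12)\equiv1\pmod 2$ in $R$.

Put $T_n(x)=2^nE_n(\frac{x+1}2)=\sum_j\binom n{2j}e_{2j}x^{n-2j}$. Modulo $2$, this consists of the terms of $(x+1)^n$ whose degree has the parity of $n$. Since $(x+1)^2\equiv x^2+1$, we get
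$$T_k(x)-T_k(0)\equiv(x+1)^k-1,\quad T_{k-1}(x)\equiv x(x+1)^{k-2}\pmod2.$$
These reductions have greatest common divisor $x$. So the greatest common divisor over $\Q$ of $T_k-T_k(0)$ and its derivative $kT_{k-1}$ has degree at most $1$, and the lemma follows.
\end{proof}

\begin{lemma}\label{EVEN}
If $k=2s\geq8$, then $E_k$ has neither property \textup{(A)} nor \textup{(B)}.
\end{lemma}

\begin{proof}
Suppose that one of them holds with the value $v$. Then $v\neq E_k(\frac12)$ by Lemma \ref{CENTRE}. Since $E_k(1-x)=E_k(x)$, the zeros of $E_k-v$ fall into pairs of distinct numbers $z,1-z$ of equal multiplicity. This rules out (A). Under (B), the two zeros of odd multiplicity form such a pair, so
\begin{equation}\label{SQ}
E_k(x)-v=(x^2-x+c)\,p(x)^2
\end{equation}
with $c\in\Q$ and $p\in\Q[x]$ monic of degree $s-1$. The zeros of $p$ are paired too. Hence $p(1-x)=p(x)$ and $s$ is odd; in particular, $s\geq5$.

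The derivative $E_k'$ is divisible by the coprime polynomials $2x-1$ and $p$. By Gauss's lemma $E_k'/(2x-1)$ lies in $R[x]$, and its leading coefficient $s$ is a unit of $R$. Thus $p\in R[x]$. Dividing $E_k$ by $p^2$ with remainder shows that $c\in R$.

Write $p=\sum p_ix^i$ and $p^2=\sum a_jx^j$. By Proposition \ref{PROP} v), the powers $x^2,x^4,\dots,x^{k-2}$ do not occur in $E_k$. So \eqref{SQ} gives
\begin{equation}\label{REC}
a_{2i-2}-a_{2i-1}+ca_{2i}=0\qquad(1\leq i\leq s-1).
\end{equation}
Modulo $2$ we have $p(x)^2\equiv p(x^2)$, and \eqref{REC} becomes $p_{i-1}\equiv cp_i$. If $c\equiv0$, then $p\equiv x^{s-1}$, contrary to $p(0)=p(1)$. Therefore $c\equiv1$ and $p\equiv1+x+\cdots+x^{s-1}\pmod2$. Squaring, and using $s\geq5$, we find
$$p^2\equiv1+2x+3x^2+4x^3+5x^4+\cdots\pmod4.$$
Now \eqref{REC} with $i=1,2$ gives $3c\equiv1$ and $5c\equiv1\pmod4$. The sum of these congruences is $0\equiv2\pmod 4$, a contradiction.
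\end{proof}

\begin{proof}[Proof of Theorem \ref{THM}]
Infinitely many solutions of \eqref{EQ} have $x$ of the same parity. Choose the sign in $f$ to be $(-1)^x$ for these solutions, and write $g=f\circ G$. Then $E_k(x)=G(y)$ has infinitely many integer solutions. Apply Theorem \ref{BT} and put $h=f_1\circ\lambda$ and $q=g_1\circ\mu$. Thus
$$E_k=\varphi\circ h,\qquad G=\varphi\circ q,$$
and $h(x)=q(y)$ has infinitely many solutions $x,y\in\frac1N\Z$ for some $N$.

\underline{The case $\deg h=k$.} Here $\varphi$ is linear, so $\deg g_1=\deg g\geq2$. By Lemma \ref{PAIRS}, the polynomial $f_1$, and hence $E_k$, has property (A) or (B). This contradicts Lemma \ref{ODD} or Lemma \ref{EVEN}.

\underline{The case $\deg h=1$.} Here $G=E_k\circ h^{-1}\circ q$, which is case i).

\underline{The case $1<\deg h<k$.} By Theorem \ref{EP}, we have $k=2s$ and
$$h(x)=\alpha(x-\tfrac12)^2+\beta,\qquad \varphi(\alpha x+\beta)=\widetilde E_s(x),$$
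where $\alpha\neq0$ and $\beta$ are rational because $h\in\Q[x]$. Put $w=(q-\beta)/\alpha$. Then $G=\widetilde E_s\circ w$, and $h(x)=q(y)$ becomes
$$(x-\tfrac12)^2=w(y).$$
Write $w=Qp^2$ with $Q,p\in\Q[x]$ and $Q$ squarefree. Each $y$ occurs in at most two solutions, and $p$ has finitely many zeros. So $Q(y)$ is a rational square for infinitely many $y\in\frac1N\Z$. Theorem \ref{SIEGEL}, applied to $Q(x/N)$, gives $\deg Q\leq2$.

If $Q$ is constant, it is a square and can be absorbed into $p^2$, which gives ii). If $\deg Q=1$, we have iii). If $\deg Q=2$, completing the square gives $Q=a\delta^2+b$, with $b\neq0$ because $Q$ is squarefree. This is v).
\end{proof}

As observed in \cite{KR13}, each of the five cases contains an equation with infinitely many solutions. Take the plus sign in $f$, and $x$ even. For i) and ii), choose $p(y)=2y+1$ and $p(y)=2y+\frac12$ respectively, with $x=2y$. For iii) and iv), let the argument of $\widetilde E_s$ be $y^t/4$, with $y=(4j+1)^2$ and $2x+1=(4j+1)^t$. For v), let it be $(2y^2+1)/4$, with $2x+1+y\sqrt2=(17+12\sqrt2)^j$. Here $j$ runs through the positive integers.

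\end{document}
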